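\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Optimal bounds for del Pezzo fibrations]{Optimal bounds for del Pezzo fibrations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\begin{abstract}
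We determine the optimal bound for the torsion index of relatively numerically trivial line bundles on del Pezzo fibrations in characteristic $p$. It is $1$ for $p\geq 5$ and $p$ for $p\in\{2,3\}$, and it holds over a regular base of any dimension. The same numbers are the optimal bounds for the least degree of a purely inseparable multisection of a three-dimensional del Pezzo fibration. In particular, klt del Pezzo fibrations over curves without sections exist exactly in characteristic two and three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, a line bundle which is numerically trivial on the fibres of a Mori fibre space $\pi\colon V\to B$ is pulled back from $B$. Tanaka \cite{Tan20} found that this fails in characteristic two and three, already for klt threefolds over curves. For such three-dimensional del Pezzo fibrations, Bernasconi and Tanaka \cite[Theorem 1.1]{BT22} proved that $L\equiv_\pi 0$ implies $NL\sim_\pi 0$, where $N=16,9,25$ for $p=2,3,5$ respectively, and $N=1$ for $p\geq 7$.

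Our first result replaces $16,9,25$ by the optimal values $2,3,1$. It also removes the restriction on $\dim B$, and away from the generic fibre it asks only that $V$ be normal.

\begin{thm}[Theorem \ref{t-main}]\label{i-main}
Let $\pi\colon V\to B$ be a projective morphism of normal integral excellent schemes of characteristic $p>0$ with $\pi_*\MO_V=\MO_B$. Suppose that the generic fibre is birational to a $K(B)$-surface $X$ of del Pezzo type, and that $B$ is locally factorial or $\pi$ is flat. Take a Cartier divisor $L$ on $V$ with $L\equiv_\pi 0$.
\begin{enumerate}
\item If $p\geq 5$, or more generally if $H^1(X,\MO_X)=0$, then $L\sim_\pi 0$.
\item If $p\in\{2,3\}$, then $pL\sim_\pi 0$.
\end{enumerate}
\end{thm}

Tanaka's examples show that the factor $p$ in (2) is needed (see also Remark \ref{r-sharp}).

Our second result concerns sections. By \cite[Theorem 1.2]{BT22}, a three-dimensional del Pezzo fibration has a section if $p\geq 7$, and a purely inseparable multisection of degree at most $4,3,5$ if $p=2,3,5$ respectively. Here too the optimal values are $2,3,1$.

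\begin{thm}[Theorems \ref{t-section} and \ref{t-no-section}]\label{i-section}
Fix a smooth curve $B$ over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item Let $\pi\colon V\to B$ be a projective morphism from a normal threefold with $\pi_*\MO_V=\MO_B$. Suppose that $-(K_V+\Delta)$ is nef and big over $B$ for some klt pair $(V,\Delta)$.
\begin{enumerate}
\item If $p\geq 5$, then $\pi$ has a section.
\item If $p\in\{2,3\}$, then $\pi$ has a purely inseparable multisection of degree at most $p$.
\end{enumerate}
\item If $p\in\{2,3\}$, there is a $K_V$-Mori fibre space $V\to B$, with $V$ a $\Q$-factorial klt threefold, all of whose multisections have degree divisible by $p$.
\end{enumerate}
\end{thm}

The corresponding statements for surfaces are as follows. They sharpen \cite[Theorems 1.3, 1.4 and 1.7]{BT22}.

\begin{thm}[Theorem \ref{t-five} and Corollary \ref{c-surface}]\label{i-surface}
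Consider a surface $X$ of del Pezzo type over a field $k=H^0(X,\MO_X)$ of characteristic $p>0$, and a Cartier divisor $L\equiv 0$ on $X$.
\begin{enumerate}
\item If $p\geq 5$, then $L\sim 0$, $X$ is geometrically integral, and $H^i(X,\MO_X)=0$ for $i>0$.
\item If $p\in\{2,3\}$, then $pL\sim 0$.
\end{enumerate}
\end{thm}

\begin{thm}[Theorem \ref{t-points} and Corollary \ref{c-pointless}]\label{i-points}
Consider a surface $X$ of del Pezzo type over a $C_1$-field $k=H^0(X,\MO_X)$ of characteristic $p>0$.
\begin{enumerate}
\item If $p\geq 5$, or more generally if $H^1(X,\MO_X)=0$, then $X(k)\neq\emptyset$.
\item If $p\in\{2,3\}$, then $X(k^{1/p})\neq\emptyset$. In both characteristics $X(k)$ can be empty, even for a klt del Pezzo surface of Picard number one.
\end{enumerate}
\end{thm}

Thus every exception has $H^1(X,\MO_X)\neq 0$. Over a $C_1$-field such a surface is birational to a conic bundle, and we determine exactly which base curves occur (Theorem \ref{t-exceptions} and Remark \ref{r-converse}).

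\subsection{Outline of the proof of Theorem \ref{i-main}}

The bound of \cite{BT22} is a product of two factors, one for the generic fibre and one for the multiple fibres. We treat the two together. Call a regular projective curve or surface \emph{acyclic} if its structure sheaf has no higher cohomology and its numerically trivial line bundles are trivial. If the generic fibre is acyclic, an Euler characteristic count excludes multiple fibres, and $L\sim_\pi 0$. If the generic fibre becomes acyclic on a cover through which the Frobenius morphism factors, then $pL\sim_\pi 0$.

The main task is to find such covers. After running a minimal model program, $X$ is regular and has a Mori fibre space structure $X\to C$.

\subsubsection{The case $\dim C=0$}
If $X$ is not geometrically normal, an extension of the ground field of height one yields a normal surface $Y$ with $-K_Y\sim A+D$, where $A$ is ample and Cartier and $D>0$. We prove that the minimal resolution of any such $Y$ is acyclic (Proposition \ref{p-adjoint}). Hence the second Frobenius step used in \cite{BT22} for $p=2$ is unnecessary.

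\subsubsection{The case $\dim C=1$}
Here $L$ descends to a regular model of $C$, so we look for a cover of $C$. The second extremal ray of $X$ is spanned by a curve $\Gamma$. In the essential case, $\Gamma$ has genus zero and degree $m\leq 5$ over $C$. The degree of the pull-back of $K_C$ to $\Gamma$, computed over the constant field of $\Gamma$, is an integer. This integrality eliminates characteristic five (Proposition \ref{p-odd}). Together with an analysis of non-smooth conics, it also handles $m=4$ in characteristic two (Proposition \ref{p-base}).

\subsection{Outline of the proof of Theorem \ref{i-section}}

Over a $C_1$-field $k$, the cover of $C$ just found provides a $k^{1/p}$-point. For the examples we start from a regular non-smooth curve of genus one without rational points. We embed its rational cover of degree $p$ in a $\PP^1$-bundle and contract it. The minimal model program of Hacon and Witaszek \cite{HW22} then extends the resulting surface over the whole base curve.

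\subsection{Related results}

\subsubsection{Torsion}
For $p>5$, numerically trivial divisors descend along Fano type contractions of klt threefolds onto bases of positive dimension \cite{Ber21,ABL22}. Chen, Wang and Zhang \cite[Section 3.4]{CWZ26} refine the bounds of \cite{BT22} for regular del Pezzo surfaces in characteristic two and three under additional assumptions, also by means of inseparable torsors. The use of such torsors goes back to Ekedahl \cite{Eke88} and, for del Pezzo surfaces, to Maddock \cite{Mad16}. The extremal ray argument in Section \ref{s-canonical} is Reid's \cite{Rei94}, as in \cite[Lemma 3.1]{BT22}.

\subsubsection{Irregularity}
Bernasconi and Martin \cite{BM24} and Bhutani and Das \cite{BD26} bound the irregularity of geometrically integral del Pezzo surfaces. For $\varepsilon$-klt ones in characteristic $2$, $3$ and $5$, the bound of \cite{BD26} is $1+1/\varepsilon$. Theorem \ref{i-surface} shows that the irregularity vanishes in characteristic five. Our reduction to the curve $\Gamma$, and the inequality $m\leq 5$, are taken from \cite[Section 4]{BT22}.

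\subsubsection{Sections}
Bernasconi and Tanaka \cite{BT24} proved that regular del Pezzo surfaces over $C_1$-fields have rational points, so that terminal del Pezzo fibrations over curves have sections in every characteristic. We use their theorem for the existence statements in Theorems \ref{i-section} and \ref{i-points}, but not for Theorems \ref{i-main} and \ref{i-surface}. Theorem \ref{i-section}(2) shows that ``terminal'' cannot be weakened to ``klt''. Our examples are modelled on those of \cite{Tan20}.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item All fields have characteristic $p>0$. A \emph{variety} over a field $k$ is an integral separated $k$-scheme of finite type. Curves and surfaces are varieties. We write $K(X)$ for the function field and $X^N$ for the normalisation. For $X$ proper we put $k_X:=H^0(X,\MO_X)$.
\item Degrees, intersection numbers and Euler characteristics are computed over $k$. Thus the degree of a line bundle on a projective curve $\Gamma$ is divisible by $[k_\Gamma:k]$. The genus of $\Gamma$ is $g(\Gamma):=\dim_{k_\Gamma}H^1(\Gamma,\MO_\Gamma)$.
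\item A projective Gorenstein curve $\Gamma$ has genus zero if and only if $\deg\omega_\Gamma<0$. It is then a plane conic over $k_\Gamma$, and $\deg\omega_\Gamma=-2[k_\Gamma:k]$ \cite[Lemma 2.16]{BT22}.
\item A \emph{contraction} is a projective morphism $\pi\colon V\to B$ of normal integral excellent noetherian schemes with $\pi_*\MO_V=\MO_B$. We write $L\equiv_\pi0$ if $L$ is numerically trivial on every fibre. By specialisation, it suffices to test fibres over closed points. We write $L\sim_\pi0$ if $L\sim\pi^*M$ for a Cartier divisor $M$ on $B$.
\item A normal projective surface $X$ is \emph{of del Pezzo type} if there is a klt pair $(X,\Delta)$, with $\Delta\geq0$, such that $-(K_X+\Delta)$ is ample. Replacing ``ample'' by ``nef and big'' gives the same notion. The surface is \emph{del Pezzo} if $-K_X$ is ample.
\item We use the cone, contraction and base point free theorems for surfaces over arbitrary fields \cite{Tan18a}.
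\end{enumerate}

\subsection{Known results on surfaces}

Let $X$ be of del Pezzo type with $k_X=k$. Run a minimal model program on its minimal resolution. By \cite[Lemmas 2.7 and 2.9]{BT22}, the outcome is a regular surface $X'$ of del Pezzo type. It is either a del Pezzo surface with $\rho(X')=1$ or a Mori fibre space over a curve. We call $X'$ a \emph{Mori model} of $X$.

Klt surface singularities are rational, and canonical ones are Gorenstein \cite[2.28 and 2.29]{Kol13}. In particular, $H^i(X,\MO_X)\simeq H^i(X',\MO_{X'})$ for all $i$.

\begin{thm}\label{t-known}
Let $X$ be a normal projective surface with $k_X=k$.
\begin{enumerate}
\item For the induced morphism $f\colon Z:=(X\times_k\overline k)^N_{\red}\to X$, one has $K_Z+D\sim f^*K_X$ with $D$ an effective $\Z$-divisor. If $X$ is not geometrically normal, then $D\neq0$.
\item Suppose that $X$ is a canonical del Pezzo surface. If $p\geq5$, then $X$ is geometrically normal. If $X$ is geometrically normal, then $H^1(X,\MO_X)=0$.
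\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \cite[Theorem 4.2]{Tan18b}. For (2), see \cite[Theorems 3.3 and 3.7, Proposition 2.10]{BT22}.
\end{proof}

\subsection{Acyclic covers}

\begin{dfn}
A regular projective curve or surface $Y$ over $k$ is \emph{acyclic} if $H^i(Y,\MO_Y)=0$ for $i>0$ and every numerically trivial line bundle on $Y$ is trivial. We do not require $k_Y=k$.

An \emph{acyclic cover} of a $k$-variety $X$ is an acyclic variety $Y$ with an inclusion $K(X)\subset K(Y)$ over $k$ such that $K(Y)^p\subset K(X)$.
\end{dfn}

\begin{rem}\label{r-acyclic}
A regular projective curve is acyclic if and only if it has genus zero. The blow-up of an acyclic surface at a closed point is acyclic.

A regular projective surface $Y$ is acyclic if $H^1(Y,\MO_Y)=0$ and $K_Y\cdot H<0$ for some nef divisor $H$. Indeed, Serre duality gives $H^2(Y,L)=0$ for every $L\equiv0$. Then $h^0(L)\geq\chi(L)=\chi(\MO_Y)>0$, so $L\sim0$.
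\end{rem}

The next lemma is a standard height one version of Theorem \ref{t-known}(1).

\begin{lem}\label{l-step}
Let $X$ be a normal projective Gorenstein variety with $k_X=k$ which is not geometrically normal. There is a finite surjective morphism $f\colon Y\to X$ from a normal variety such that $K(Y)^p\subset K(X)$ and $K_Y+D\sim f^*K_X$ for a nonzero effective $\Z$-divisor $D$.
\end{lem}

\begin{proof}
Geometric normality can be tested over $k^{1/p}$ \cite[Proposition 2.10(3)]{Tan21}. So $X$ becomes non-normal over some finite subextension of $k^{1/p}/k$. Adjoining one $p$-th root at a time, we find finite subextensions $k_1\subset k_2=k_1(a^{1/p})$, with $a\notin k_1^p$, such that $X_{k_1}$ is normal and $X_{k_2}$ is not.

Since $X_{k_1}$ is normal and $H^0(X_{k_1},\MO)=k_1$, the field $k_1$ is algebraically closed in $K(X_{k_1})$. Hence $a$ is not a $p$-th power in $K(X_{k_1})$, and $X_{k_2}$ is integral. It is Gorenstein and not normal, so it is singular in codimension one. Take $Y:=(X_{k_2})^N$ and let $D$ be the conductor divisor.
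\end{proof}

\subsection{Conic bundles}\label{ss-conic}

By a \emph{conic bundle} we mean a $K_X$-Mori fibre space $\pi\colon X\to C$ from a regular projective surface onto a regular projective curve with $k_C=k$. By \cite[Proposition 2.18]{BT22}, each fibre is an integral plane conic over the residue field, and $\pi$ is smooth if $p\neq2$ and $k$ is separably closed. In particular $R^1\pi_*\MO_X=0$, so $h^1(X,\MO_X)=g(C)$.

The formulae in the next lemma are known in equivalent forms; see \cite[Lemma 5.5]{BM24} and \cite[Section 4]{BD26}. What matters for us is that $e$ is an integer.

\begin{lem}\label{l-formula}
Let $\pi\colon X\to C$ be a conic bundle and put $g:=g(C)$.
\begin{enumerate}
\item $K_X^2=K_{X/C}^2+8(1-g)$. If the generic fibre is smooth, then $K_{X/C}^2\leq0$. If $\pi$ is smooth, then $K_{X/C}^2=0$.
\item Let $\Gamma\subset X$ be a curve of genus zero which dominates $C$. Put $m:=[K(\Gamma):K(C)]$ and $d:=[k_\Gamma:k]$. Define integers $n$ and $e$ by
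\[
\Gamma^2=-nd,\qquad \pi^*K_C\cdot\Gamma=m(2g-2)=ed.
\]
Then $K_X\cdot\Gamma=(n-2)d$ and
\begin{equation}\label{e-key}
e=n-2-\frac nm+\frac m{4d}K_{X/C}^2.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first equality follows from $K_{X/C}\cdot\pi^*K_C=-2(2g-2)$. Put $\mathcal E:=\pi_*\omega_{X/C}^{-1}$, a vector bundle of rank three. Then $X\subset\PP(\mathcal E)$, and the tautological class $\xi$ restricts to $-K_{X/C}$. By adjunction, $X$ is cut out by a section of $S^2\mathcal E\otimes(\det\mathcal E)^{-1}$. Thus
\[
K_{X/C}^2=\xi^2\cdot(2\xi-\det\mathcal E)=\deg\mathcal E.
\]
The half-discriminant of this ternary form is a section of $(\det\mathcal E)^{2}\otimes(\det\mathcal E)^{-3}=(\det\mathcal E)^{-1}$. In every characteristic it vanishes exactly at the points with non-smooth fibre. This proves (1).

(2) Adjunction gives $(K_X+\Gamma)\cdot\Gamma=-2d$, which is the first claim. The divisor $mK_{X/C}+2\Gamma$ has degree zero on the generic fibre, so it is linearly equivalent to a combination of fibres. Its square is therefore zero:
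\[
m^2K_{X/C}^2+4m(n-2-e)d-4nd=0.
\]
This is \eqref{e-key}.
\end{proof}

\section{Inseparable covers of canonical del Pezzo surfaces}\label{s-canonical}

This section produces an acyclic cover of any canonical del Pezzo surface with nonzero irregularity (Theorem \ref{t-canonical}). We begin with a characterisation of the plane.

\begin{lem}\label{l-three}
Let $W$ be a projective Gorenstein surface over $k$, not necessarily normal. Suppose that $-K_W\sim A_1+\dots+A_r$, where $r\geq3$ and the $A_i$ are ample Cartier divisors. Then $r=3$, the $A_i$ are numerically equivalent, and $\chi(\MO_W)=A_1^2$.
\end{lem}

\begin{proof}
Put $k':=k_{W^N}$ and $Z:=(W^N\times_{k'}\overline k)^N_{\red}$. We denote all pull-backs of $A_i$ by $A_i$. The conductor formula and Theorem \ref{t-known}(1) give $K_Z+D\sim-\sum A_i$ with $D\geq0$. Moreover, $D=0$ only if $W$ is normal and geometrically normal over $k'$. On the minimal resolution $\widetilde Z$ of $Z$, the negativity lemma gives $K_{\widetilde Z}+\widetilde D\sim-\sum A_i$ with $\widetilde D\geq0$.

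The divisor $K_{\widetilde Z}+A_1+A_2$ has negative intersection with the nef divisor $A_1$. It is therefore negative on some extremal ray, and this ray is $K_{\widetilde Z}$-negative. A $(-1)$-curve or a fibre of a ruling is not contracted by $\widetilde Z\to Z$, so each $A_i$ has degree at least one on it. Such a curve cannot span our ray. Hence $\widetilde Z=Z\simeq\PP^2$.

Comparing degrees, we get $r=3$, $D=0$ and $\MO_Z(A_i)\simeq\MO(1)$. Thus $W\times_{k'}\overline k\simeq\PP^2$ and $\chi(\MO_W)=[k':k]=A_1^2$.
\end{proof}

\begin{prop}\label{p-adjoint}
Let $Y_0$ be a normal projective surface over $k$. Suppose that $-K_{Y_0}\sim A+D_0$, where $A$ is an ample Cartier divisor and $D_0$ is a nonzero effective $\Z$-divisor. Then the minimal resolution of $Y_0$ is acyclic.
\end{prop}

\begin{proof}
Let $\mu\colon Y\to Y_0$ be the minimal resolution. We may assume $k=k_Y$. Put $H:=\mu^*A$ and define $D$ by $K_Y+D=\mu^*(K_{Y_0}+D_0)$. Then $D$ is a $\Z$-divisor, and it is effective because $K_Y$ is $\mu$-nef. We have
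\[
-K_Y\sim H+D,\qquad H\cdot D=A\cdot D_0>0.
\]
In particular $K_Y\cdot H<0$, so $H^2(Y,\MO_Y)=0$. By Remark \ref{r-acyclic} it suffices to prove $H^1(Y,\MO_Y)=0$.

As $(K_Y+H)\cdot H<0$, there is an extremal ray on which $K_Y+H$ is negative. It is $K_Y$-negative. Let $\varphi\colon Y\to T$ be its contraction.

\emph{Case $\dim T=2$.} The contracted curve $E$ satisfies $E^2<0$ and $K_Y\cdot E<0$. Both numbers are multiples of $d:=[k_E:k]$ and their sum is $-2d$, so $K_Y\cdot E=-d$. Since $K_Y$ is $\mu$-nef, $E$ is not $\mu$-exceptional, and so $H\cdot E\geq d$. This contradicts $(K_Y+H)\cdot E<0$.

\emph{Case $\dim T=1$.} Now $\varphi$ is a conic bundle. On its generic fibre, $H$ has positive degree because it is big, and $D$ has positive degree by the choice of the ray. The two degrees add up to two. Hence $D=S+D'$, where $S$ is a section and $D'\geq0$ is a sum of fibres. We obtain
\[
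\deg K_S=(K_Y+S)\cdot S=-H\cdot S-D'\cdot S.
\]
If $D'\neq0$, then $D'\cdot S>0$. If $D'=0$, then $H\cdot S=H\cdot D>0$. Either way $\deg K_S<0$, so $h^1(Y,\MO_Y)=g(T)=g(S)=0$.

\emph{Case $\dim T=0$.} Here $\rho(Y)=1$, so $H$ and $D$ are ample Cartier divisors. Suppose that $H^1(Y,\MO_Y)\neq0$. Then $\chi(\MO_Y)\leq0$ and
\[
\chi(-H)=\chi(\MO_Y)-\tfrac12H\cdot D<0.
\]
Thus $H^1(Y,-H)\neq0$. By Serre duality and Serre vanishing, there is a largest $s\geq0$ with $H^1(Y,-p^sH)\neq0$. Put $N:=p^sH$.

We recall Ekedahl's construction \cite{Eke88}. Take a cocycle $(\xi_{ij})$ representing a nonzero class in $H^1(Y,-N)$. Since $H^1(Y,-pN)=0$, we can write $\xi_{ij}^p=f_i-f_j$ with local sections $f_i$ of $\MO_Y(-pN)$. The equations $z_i^p=f_i$, glued by $z_i-z_j=\xi_{ij}$, define a Cartier divisor $W$ in an affine line bundle over $Y$. The projection $\psi\colon W\to Y$ is finite and flat of degree $p$.

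If one $f_i$ were a $p$-th power at the generic point, all of them would be. By normality their roots would be regular sections, and $(\xi_{ij})$ would be a coboundary. Hence $W$ is integral. The sheaf $\psi_*\MO_W$ has a filtration with quotients $\MO_Y(jN)$ for $0\leq j\leq p-1$. Adjunction gives
\[
-K_W\sim\psi^*(-K_Y+(p-1)N)\sim\psi^*\bigl(H+D+(p-1)p^sH\bigr).
\]

Lemma \ref{l-three} now shows that $(p-1)p^s=1$, that $D\equiv H$, and that $\chi(\MO_W)=(\psi^*H)^2$. So $p=2$ and $N=H$. By Riemann--Roch,
\[
2H^2=\chi(\MO_W)=\chi(\MO_Y)+\chi(H)=2\chi(\MO_Y)+\tfrac32H^2.
\]
Therefore $\chi(\MO_Y)=H^2/4>0$, a contradiction.
\end{proof}

\begin{thm}\label{t-canonical}
A canonical del Pezzo surface $X$ with $k_X=k$ and $H^1(X,\MO_X)\neq0$ has an acyclic cover.
\end{thm}

\begin{proof}
By Theorem \ref{t-known}(2), $X$ is not geometrically normal. Lemma \ref{l-step} gives $f\colon Y_0\to X$ with $K(Y_0)^p\subset K(X)$ and $-K_{Y_0}\sim f^*(-K_X)+D_0$, where $D_0>0$. Apply Proposition \ref{p-adjoint}.
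\end{proof}

\section{Irregular log del Pezzo surfaces}

We now describe the surfaces of del Pezzo type with $H^1(X,\MO_X)\neq0$ (Theorem \ref{t-structure}). In view of Section \ref{s-canonical}, the remaining work concerns conic bundles.

\subsection{The second extremal ray}

\begin{nota}\label{n-conic}
Let $\pi\colon X\to C$ be a conic bundle with $X$ of del Pezzo type and $g(C)>0$. By the cone theorem, $\overline{\mathrm{NE}}(X)$ is spanned by a fibre and by a curve $\Gamma$ dominating $C$. Note that $-K_X$ is big, and that it is nef if $K_X\cdot\Gamma\leq0$.
\end{nota}

The following lemma is a variant of \cite[Proposition 4.7 and Lemma 4.8]{BT22}.

\begin{lem}\label{l-ray}
In Notation \ref{n-conic}, suppose that $K_X\cdot\Gamma>0$. Then $g(\Gamma)=0$ and $K(\Gamma)/K(C)$ is not separable. The integers of Lemma \ref{l-formula} satisfy
\[
p\mid m,\qquad n\geq3,\qquad (m-2)(n-2)<4.
\]
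\end{lem}

\begin{proof}
Choose a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. Let $\alpha\in[0,1)$ be the coefficient of $\Gamma$ in $\Delta$. Then
\[
(K_X+\alpha\Gamma)\cdot\Gamma\leq(K_X+\Delta)\cdot\Gamma<0.
\]
Hence $\Gamma^2<0$ and $(K_X+\Gamma)\cdot\Gamma<0$, so $g(\Gamma)=0$.

The assumption $K_X\cdot\Gamma>0$ means $n\geq3$, and the displayed inequality gives $\alpha>(n-2)/n$. Intersecting $K_X+\Delta$ with a fibre gives $\alpha m<2$. Thus $m(n-2)<2n$, which is the last inequality.

The curve $\Gamma^N$ also has genus zero. If $\Gamma^N\to C$ were separable, the Hurwitz formula would give $\deg K_C<0$. So the extension is not separable, and $p\mid m$.
\end{proof}

\begin{prop}\label{p-odd}
In Notation \ref{n-conic}, suppose that $p\geq3$ and that $k$ is separably closed. Then $p=3$ and $g(C)=1$.
\end{prop}

\begin{proof}
The morphism $\pi$ is smooth, so $K_{X/C}^2=0$ and $K_X^2=8(1-g(C))\leq0$. The big divisor $-K_X$ is therefore not nef, and $K_X\cdot\Gamma>0$. Formula \eqref{e-key} reads $e=n-2-n/m$. Since $e$ is an integer, $m$ divides $n$.

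By Lemma \ref{l-ray} we have $3\leq p\leq m\leq n$ and $(m-2)(n-2)<4$. This forces $p=m=3$ and $n\leq5$, hence $n=3$. Then $e=0$, that is, $g(C)=1$.
\end{proof}

\subsection{Covers of the base curve}

\begin{lem}\label{l-wild}
Let $\pi\colon X\to C$ be a conic bundle in characteristic two whose generic fibre is not smooth. Let $\Gamma\subset X$ be a curve dominating $C$ with $\Gamma^2<0$ and $[K(\Gamma):K(C)]=4$. Then $K(\Gamma)^2\subset K(C)$.
\end{lem}

\begin{proof}
Put $F:=K(C)$ and write the generic fibre as $Q=\{q_0=0\}\subset\PP^2_F$. The polar form of a ternary quadratic form over $F$ is alternating. So it is either zero, or its radical is an $F$-point of $\PP^2$.

If the polar form of $q_0$ were nonzero, its radical would be the only non-smooth point of $Q$. This is impossible, since a regular variety is smooth at each rational point. Thus $q_0$ is a linear form in $x_0^2,x_1^2,x_2^2$. It follows that $Q$ is geometrically a double line $2\ell$, and that $Q(F)=\emptyset$.

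We claim that the generic fibre $\Gamma_F$ of $\Gamma$ has only one geometric point. Take a finite extension $F'/F$ over which $\ell$ and all these points are defined. Let $C'$ be the normalisation of $C$ in $F'$. With $X\subset\PP(\mathcal E)$ as in the proof of Lemma \ref{l-formula}, the closure $P$ of $\ell$ in $\PP(\mathcal E)\times_CC'$ is a $\PP^1$-bundle over $C'$. The induced morphism $h\colon P\to X$ is finite and surjective.

Each geometric point of $\Gamma_F$ gives a section $\Sigma$ of $P\to C'$ which is a component of $h^*\Gamma$. As $h^*\Gamma\cdot\Sigma=\Gamma\cdot h_*\Sigma<0$, we have $\Sigma^2<0$. Two distinct such sections would satisfy $(\Sigma_1-\Sigma_2)^2<0$. But the difference of two sections of a $\PP^1$-bundle has square zero. This proves the claim.

The divisor $\Gamma_F$ has degree four on the conic $Q$, so it is cut out by a second quadratic form $q_1$. Suppose that the polar form of $q_1$ is nonzero. Its radical is an $F$-point, and so does not lie on $\ell$. Then $q_1|_\ell$ has nonzero polar form, hence two distinct zeros. This contradicts the claim.

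Therefore $q_0$ and $q_1$ are independent linear forms in $x_0^2,x_1^2,x_2^2$. At the point $\Gamma_F$, the ratios of the $x_i^2$ consequently lie in $F$. Since the ratios of the $x_i$ generate $K(\Gamma)$ over $F$, the lemma follows.
\end{proof}

\begin{prop}\label{p-base}
In Notation \ref{n-conic}, the curve $C$ has an acyclic cover.
\end{prop}

\begin{proof}
Suppose first that $K_X\cdot\Gamma\leq0$. Then $-K_X$ is nef and big, and the anticanonical model of $X$ is a canonical del Pezzo surface with irregularity $g(C)>0$. By Theorem \ref{t-canonical}, $X$ has an acyclic cover $Y$. After blowing up closed points of $Y$, we get a morphism $Y\to C$.

Let $Y\to C'\to C$ be its Stein factorisation. Then $H^1(C',\MO_{C'})\subset H^1(Y,\MO_Y)=0$. The elements of $K(C')^p$ lie in $K(X)$ and are algebraic over $K(C)$, so they lie in $K(C)$. Thus $C'$ is an acyclic cover of $C$.

Suppose now that $K_X\cdot\Gamma>0$, and apply Lemma \ref{l-ray}. If $m=p$, then $\Gamma^N$ is an acyclic cover of $C$. Otherwise, as $p\mid m$ and $m\leq5$, we have $p=2$, $m=4$ and $n=3$. If the generic fibre is not smooth, $\Gamma^N$ is again an acyclic cover by Lemma \ref{l-wild}.

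If the generic fibre is smooth, Lemma \ref{l-formula} gives $e\leq1/4$. Since $e$ is an integer, $e\leq0$, and so $g(C)=1$. The curve $C$ is dominated by the conic $\Gamma$, so $(C_{\overline k})_{\red}$ is a rational curve. Hence $C$ is not smooth. Lemma \ref{l-step} provides a regular curve $C'$ over $C$ with $K(C')^2\subset K(C)$ and $\deg K_{C'}<0$. This is an acyclic cover.
\end{proof}

\subsection{General case}

\begin{thm}\label{t-five}
If $p\geq5$, every surface $X$ of del Pezzo type with $k_X=k$ is geometrically integral and satisfies $H^i(X,\MO_X)=0$ for $i>0$.
\end{thm}

\begin{proof}
We may pass to the separable closure of $k$ and then replace $X$ by a Mori model. If $X$ is del Pezzo, then it is geometrically normal and $H^1(X,\MO_X)=0$ by Theorem \ref{t-known}(2).

Otherwise $X$ is a smooth conic bundle over a curve $C$. By Proposition \ref{p-odd}, $h^1(X,\MO_X)=g(C)=0$. A regular conic in odd characteristic is smooth, so $X$ is smooth.

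In both cases $X$ is geometrically normal and geometrically connected, hence geometrically integral. Finally, $H^2(X,\MO_X)=0$ because $-K_X$ is big.
\end{proof}

\begin{thm}\label{t-structure}
Let $X$ be a surface of del Pezzo type with $k_X=k$, and let $X'$ be a Mori model of $X$.
\begin{enumerate}
\item If $H^1(X,\MO_X)=0$, then $X'$ is acyclic.
\item If $H^1(X,\MO_X)\neq0$, then $p\in\{2,3\}$ and one of the following holds:
\begin{enumerate}
\item $X'$ is a del Pezzo surface which has an acyclic cover;
\item $X'$ is a conic bundle over a curve which has an acyclic cover.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Remark \ref{r-acyclic}. For (2), combine Theorem \ref{t-five}, Theorem \ref{t-canonical} and Proposition \ref{p-base}.
\end{proof}

\section{Numerically trivial line bundles in families}

In this section we deduce Theorem \ref{i-main} from Theorem \ref{t-structure}.

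\subsection{Reduction to a one-dimensional base}

We first prove a form of Zariski's lemma.

\begin{lem}\label{l-zariski}
Let $\pi\colon V\to\Spec R$ be a contraction, where $(R,\m)$ is local, and let $V_0$ be the closed fibre. Let $E\neq0$ be a Cartier divisor supported in $V_0$ with $E\equiv_\pi0$. Then $R$ is a discrete valuation ring and $E=\lambda V_0$ for some $\lambda\in\Q$.
\end{lem}

\begin{proof}
Let $\beta\colon V'\to V$ be the normalised blow-up of $\m\MO_V$, and write $\m\MO_{V'}=\MO_{V'}(-G)$. The support of $G$ is the closed fibre of $V'$, which is connected. Let $T$ be the blow-up of $\Spec R$ along $\m$. Then $V'$ maps onto $T$, and $\MO_{V'}(-G)$ is the pull-back of $\MO_T(1)$.

After changing the sign of $E$, we may assume that it has a positive coefficient. Let $\lambda>0$ be the least number for which $N:=\lambda G-\beta^*E$ is effective. Then $-N$ is nef over $R$, and $\Supp N\subsetneq\Supp G$. If $N\neq0$, connectedness gives a curve in the closed fibre which meets $\Supp N$ without being contained in it. This contradicts the nefness of $-N$. So $\beta^*E=\lambda G$.

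Thus $G$ is numerically trivial over $R$, and the closed fibre of $T$ is finite. That fibre has dimension $\dim R-1$. Hence $R$ is a discrete valuation ring, $\beta$ is an isomorphism, and $G=V_0$.
\end{proof}

\begin{lem}\label{l-local}
Let $\pi\colon V\to B$ be a contraction, with $B$ locally factorial or $\pi$ flat. Let $L\equiv_\pi0$ be a Cartier divisor which is trivial on $V\times_B\Spec\MO_{B,b}$ for every $b\in B$ of codimension at most one. Then $L\sim_\pi0$.
\end{lem}

\begin{proof}
As $L$ is trivial on the generic fibre, we may assume that $\Supp L$ does not dominate $B$. Let $b$ be a point of codimension one. Over $\MO_{B,b}$, the divisor $L$ is the divisor of a rational function. This function is a unit on the generic fibre, so it lies in $K(B)$. Hence $L=a_b\pi^*b$ over $\MO_{B,b}$, with $a_b\in\Z$. Almost all $a_b$ vanish. Put $M:=\sum a_b\overline{\{b\}}$.

Suppose that $\pi$ is flat. Then $\pi^*\MO_B(M)$ is reflexive and agrees with $\MO_V(L)$ in codimension one, so the two sheaves coincide. By faithfully flat descent $M$ is Cartier, and we are done.

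Suppose that $B$ is locally factorial. Then $E:=L-\pi^*M$ is Cartier, $E\equiv_\pi0$, and $\pi(\Supp E)$ has codimension at least two. If $E\neq0$, localising at a generic point of $\pi(\Supp E)$ contradicts Lemma \ref{l-zariski}.
\end{proof}

\subsection{Acyclic generic fibres}

The use of Euler characteristics to bound multiplicities in the next proof is a familiar device; compare \cite{ELW15}.

\begin{prop}\label{p-descent}
Let $\pi\colon V\to B$ be a contraction with $B$ regular, whose generic fibre is birational to an acyclic variety. Then $L\equiv_\pi0$ implies $L\sim_\pi0$ for every Cartier divisor $L$.
\end{prop}

\begin{proof}
By Lemma \ref{l-local}, we may assume that $B=\Spec R$ with $R$ a field or a discrete valuation ring. Let $X$ be the generic fibre. After blowing up closed points of an acyclic model, we have a birational morphism $Y\to X$ with $Y$ acyclic. Embed $Y$ in $X\times\PP^N$, and let $V'$ be the normalisation of its closure in $V\times\PP^N$. Since $\Pic V\to\Pic V'$ is injective, we may replace $V$ by $V'$. Now $X$ is acyclic and $k_X=K(B)$, so $\chi(\MO_X)=1$.

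We have $L|_X\sim0$, which settles the case of a field. Otherwise, Lemma \ref{l-zariski} gives $L\sim\frac arV_0$ with $a,r$ coprime and $r>0$. The divisor $D:=\frac1rV_0$ is an integral combination of $\frac arV_0$ and $V_0$, so it is an effective Cartier divisor.

The function $i\mapsto\chi(\MO_D(-iD))$ is a polynomial. It is periodic because $rD\sim0$, so it is constant. Computing on $V_0$ over the residue field of $R$ and using flatness, we get
\[
1=\chi(\MO_X)=\chi(\MO_{V_0})=\sum_{i=0}^{r-1}\chi(\MO_D(-iD))=r\chi(\MO_D).
\]
Hence $r=1$ and $L\sim0$.
\end{proof}

\begin{prop}\label{p-frobenius}
Let $\pi\colon V\to\Spec R$ be a contraction, where $R$ is a field or a discrete valuation ring of characteristic $p$. Suppose that the generic fibre has an acyclic cover $Y$. Then $L\equiv_\pi0$ implies $pL\sim0$ for every Cartier divisor $L$.
\end{prop}

\begin{proof}
Let $f\colon V'\to V$ be the normalisation of $V$ in $K(Y)$. It is finite because $V$ is excellent. The ring $R':=H^0(V',\MO_{V'})$ is normal and finite over $R$, and $R'^p\subset R$. So $R'$ is a field or a discrete valuation ring.

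The generic fibre of the contraction $V'\to\Spec R'$ is birational to $Y$. By Proposition \ref{p-descent}, $f^*L\sim0$. Since $K(V')^p\subset K(V)$ and $V$ is normal, the absolute Frobenius $F_V$ factors as $V\to V'\xrightarrow{f}V$. Therefore $pL\sim F_V^*L\sim0$.
\end{proof}

\subsection{General case}

\begin{thm}\label{t-main}
Let $\pi\colon V\to B$ be a contraction in characteristic $p$, with $B$ locally factorial or $\pi$ flat. Suppose that the generic fibre is birational to a $K(B)$-surface $X$ of del Pezzo type. Take a Cartier divisor $L\equiv_\pi0$.
\begin{enumerate}
\item If $H^1(X,\MO_X)=0$, in particular if $p\geq5$, then $L\sim_\pi0$.
\item In all cases $pL\sim_\pi0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{l-local}, applied to $L$ or to $pL$, we may assume that $B=\Spec R$ with $R$ a field or a discrete valuation ring. Since $K(B)$ is algebraically closed in $K(V)=K(X)$, we have $k_X=K(B)$. Apply Theorem \ref{t-structure}. In its case (1), Proposition \ref{p-descent} gives $L\sim0$. In its case (2)(a), Proposition \ref{p-frobenius} gives $pL\sim0$.

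In case (2)(b), $X$ is birational to a conic bundle over a curve $C$ with an acyclic cover. By \cite{Lip78}, there is a contraction $S\to\Spec R$ with $S$ regular and generic fibre $C$. Replacing $V$ by the normalisation of the graph of $V\dashrightarrow S$, we obtain a morphism $h\colon V\to S$. It is a contraction, because $K(C)$ is algebraically closed in $K(V)$. Its generic fibre is a regular conic, which is acyclic.

By Proposition \ref{p-descent}, $L\sim h^*M$ for a Cartier divisor $M$ on $S$. As $h$ is surjective, $M$ is numerically trivial over $R$. Proposition \ref{p-frobenius} gives $pM\sim0$, and so $pL\sim0$.
\end{proof}

Taking $B=\Spec k_X$, we obtain the result for surfaces.

\begin{cor}\label{c-surface}
A numerically trivial Cartier divisor $L$ on a surface of del Pezzo type satisfies $pL\sim0$. If $p\geq5$, it satisfies $L\sim0$.
\end{cor}

\begin{rem}
Some hypothesis on $B$ or $\pi$ is needed in Theorem \ref{t-main}. Let $B'\to B$ be the minimal resolution of a normal cone over an elliptic curve $E$, and put $V:=B'\times\PP^2$. Line bundles of degree zero on $E$ pull back to relatively numerically trivial line bundles on $V$, whose orders modulo $\Pic B$ are unbounded.
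\end{rem}

\section{Log del Pezzo surfaces over $C_1$-fields}

We turn to rational points and to the description of the irregular surfaces over a $C_1$-field $k$. Recall that finite extensions of $k$ are again $C_1$ \cite{Lan52}, and that $[k:k^p]\leq p$ \cite[Lemma 6.1]{BT22}. We quote two results on regular del Pezzo surfaces.

\begin{thm}\label{t-regular}
Let $X$ be a regular del Pezzo surface with $k_X=k$.
\begin{enumerate}
\item \textup{(\cite{BT24})} If $k$ is a $C_1$-field, then $X(k)\neq\emptyset$.
\item \textup{(\cite[Theorem 14.1]{FS20})} If $[k:k^p]\leq p$ and $\rho(X)=1$, then $X$ is geometrically normal.
\end{enumerate}
\end{thm}

\begin{thm}\label{t-points}
Let $X$ be a surface of del Pezzo type over a $C_1$-field $k=k_X$.
\begin{enumerate}
\item If $H^1(X,\MO_X)=0$, in particular if $p\geq5$, then $X(k)\neq\emptyset$.
\item In all cases $X(k^{1/p})\neq\emptyset$.
\end{enumerate}
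\end{thm}

\begin{proof}
The minimal resolution of $X$ is obtained from a Mori model by blowing up regular closed points. Points with values in any field lift through such blow-ups. So we may replace $X$ by a Mori model. By Theorem \ref{t-regular}(1), we may assume that there is a conic bundle $X\to C$.

If $H^1(X,\MO_X)=0$, put $C':=C$. Otherwise let $C'$ be an acyclic cover of $C$, which exists by Proposition \ref{p-base}. The field $k':=k_{C'}$ equals $k$ in the first case. In the second, $k'^p\subset K(C)$ is algebraic over $k$, so $k'\subset k^{1/p}$.

The conic $C'$ has a point over the $C_1$-field $k'$. Its image $c\in C$ has residue field $\kappa(c)\subset k'$. The fibre $X_c$ is a conic over the $C_1$-field $\kappa(c)$, so it has a $\kappa(c)$-point. Hence $X(k')\neq\emptyset$.
\end{proof}

\begin{thm}\label{t-exceptions}
Let $X$ be a surface of del Pezzo type over a $C_1$-field $k=k_X$, with $q:=h^1(X,\MO_X)>0$. Then either $p=2$, or $p=3$ and $q=1$. Moreover, $X$ is birational to a conic bundle over a curve $C$ of genus $q$ with
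\[
K(C)=k\bigl(x,f(x)^{1/p}\bigr)\quad\text{for some } f\in k(x).
\]
\end{thm}

\begin{proof}
By Theorem \ref{t-regular}(2) and Theorem \ref{t-known}(2), a Mori model of $X$ is a conic bundle over a curve $C$ of genus $q$. The same argument applies over the separable closure of $k$. There, Proposition \ref{p-odd} gives the assertion on $p$ and $q$.

An acyclic cover $C'$ of $C$ is a regular conic with a rational point over a field $k'\subset k^{1/p}$. So $C'\simeq\PP^1_{k'}$, and the compositum $K(C')k^{1/p}$ is a rational function field over $k^{1/p}$. By L\"uroth's theorem, $K(C)k^{1/p}=k^{1/p}(v)$ for some $v$. Put $x:=v^p$. Then
\[
k(x)\subset K(C)\subset k^{1/p}(v)=k(x)^{1/p},\qquad [k(x)^{1/p}:k(x)]\leq p^2.
\]
Both inclusions are strict because $g(C)>0$. So $K(C)/k(x)$ is purely inseparable of degree $p$.
\end{proof}

\section{Examples in characteristic two and three}

Throughout this section $p\in\{2,3\}$. We realise every curve allowed by Theorem \ref{t-exceptions}, and then choose one without rational points.

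\subsection{A construction}

Surfaces of the following kind were built by Tanaka \cite{Tan20} over particular curves of genus one. The embedding used for $p=3$ is the standard one for Gorenstein triple covers \cite{CE96}.

\begin{prop}\label{p-construct}
Let $C$ be a regular projective curve with $k_C=k$ and $g(C)>0$. If $p=3$, assume $g(C)=1$. Let $f\colon\Gamma\to C$ be a purely inseparable morphism of degree $p$ from a regular projective curve of genus zero.

Then $\Gamma$ embeds over $C$ in a $\PP^1$-bundle $X\to C$, and there is a birational morphism $\mu\colon X\to Z$ contracting exactly $\Gamma$, with the following properties:
\begin{enumerate}
\item $Z$ is a klt del Pezzo surface with $k_Z=k$ and $\rho(Z)=1$;
\item the residue field of $z:=\mu(\Gamma)$ is $k_\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The morphism $f$ is finite and flat. Each geometric fibre is local and Gorenstein of length $p\leq3$, so it has the form $\Spec\Omega[u]/(u^p)$ for a field $\Omega$.

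If $p=2$, put $\mathcal M:=\MO_\Gamma$ and $\mathcal F:=f_*\MO_\Gamma$. If $p=3$, put $\mathcal M:=\omega_{\Gamma/C}$, and let $\mathcal F$ be the kernel of the map $f_*\mathcal M=(f_*\MO_\Gamma)^\vee\to\MO_C$ given by evaluation at $1$. In both cases $\mathcal F$ has rank two. On a geometric fibre it is spanned by $\phi$ and $u\phi$, for a generator $\phi$ of $\mathcal M$. For $p=3$, take for $\phi$ the functional ``coefficient of $u^2$''. Hence $f^*\mathcal F\to\mathcal M$ is surjective and defines a closed immersion $\Gamma\to X:=\PP(\mathcal F)$.

Formula \eqref{e-key} gives $e=n-2-n/p$. If $p=2$, then $e\geq0$ and $n=2e+4\geq4$. If $p=3$, then $e=0$ and $n=3$. In both cases there is a rational number $\alpha$ with
\[
0<\frac{n-2}n<\alpha<\frac2p\leq1.
\]
Since $\Gamma^2<0$, the cone $\overline{\mathrm{NE}}(X)$ is spanned by $\Gamma$ and a fibre. The divisor $-(K_X+\alpha\Gamma)$ is positive on both, so it is ample. The pair $(X,\alpha\Gamma)$ is klt because $\Gamma$ is regular.

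Let $\mu\colon X\to Z$ be the contraction of the ray spanned by $\Gamma$. Then $Z$ is $\Q$-factorial, $\rho(Z)=1$, and $\mu^*K_Z=K_X+\frac{n-2}n\Gamma$. So $Z$ is klt. The divisor $-K_Z$ is big, hence ample. This proves (1).

For $i\geq1$ the line bundle $\MO_\Gamma(-i\Gamma)$ has positive degree, so its $H^1$ vanishes. The theorem on formal functions gives $R^1\mu_*\MO_X(-\Gamma)=0$. Thus $\MO_Z\to\mu_*\MO_\Gamma$ is surjective, which proves (2).
\end{proof}

\begin{rem}\label{r-converse}
Let $k$ be a $C_1$-field and let $C$ be a regular projective curve with $k_C=k$, $g(C)>0$ and $K(C)=k(x,f(x)^{1/p})$. If $p=3$, assume $g(C)=1$. The inclusion $K(C)\subset k(x)^{1/p}$ defines a purely inseparable morphism $\PP^1_{k^{1/p}}\to C$ of degree $p$. By Proposition \ref{p-construct}, $C\times\PP^1$ is birational to a klt del Pezzo surface of Picard number one. So every curve in Theorem \ref{t-exceptions} occurs.
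\end{rem}

\subsection{Klt del Pezzo surfaces without rational points}

\begin{ex}\label{e-curve}
Let $K$ be the function field of a smooth curve over an algebraically closed field. It is a $C_1$-field by Tsen's theorem. Let $t$ be a uniformiser at a closed point, so that $K^{1/p}=K(t^{1/p})$. Define
\begin{align*}
C&:=\{y^2=tx^4+t^2x^3z+t^3z^4\}\subset\PP_K(1,2,1)&&\text{if }p=2,\\
C&:=\{x^3+ty^3+t^2z^3+tx^2z=0\}\subset\PP^2_K&&\text{if }p=3.
\end{align*}
In both cases $h^0(\MO_C)=h^1(\MO_C)=1$.

Over $K^{1/p}$, put $w:=y+t^{1/2}x^2+t^{3/2}z^2$ if $p=2$, and $w:=x+t^{1/3}y+t^{2/3}z$ if $p=3$. The equations become $w^2=t^2x^3z$ and $w^3+tx^2z=0$. Hence $C$ is geometrically integral, and the normalisation of $C_{K^{1/p}}$ is $\Gamma=\PP^1_{K^{1/p}}$. The morphism $\Gamma\to C$ is purely inseparable of degree $p$.

We check that $C(K)=\emptyset$. For $p=2$, scale a solution so that $x$ and $z$ are integral at our point and not both divisible by $t$. The right hand side has valuation $1$ if $x$ is a unit, and valuation $3$ otherwise. So it is not a square. For $p=3$, take an integral solution. Reducing modulo $t$, $t^2$ and $t^3$ shows in turn that $t$ divides $x$, $y$ and $z$. So there is no primitive solution.

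The curve $C$ is regular. Otherwise $C^N$ would have genus zero and constant field $K$, and it would have a $K$-point.

Finally, $C$ carries a divisor of degree $p$. A closed point of degree prime to $p$ would yield a divisor of degree one, hence a $K$-point by Riemann--Roch. So $p$ divides the degree of every closed point of $C$.
\end{ex}

\begin{cor}\label{c-pointless}
Over the field $K$ of Example \ref{e-curve} there is a klt del Pezzo surface $Z$, with $k_Z=K$ and $\rho(Z)=1$, all of whose closed points have degree divisible by $p$.
\end{cor}

\begin{proof}
Apply Proposition \ref{p-construct} to Example \ref{e-curve}. The point $z$ has residue field $K^{1/p}$, and $Z\setminus\{z\}$ maps to $C$.
\end{proof}

\section{Applications to threefolds}

We finish by proving Theorem \ref{i-section}. In this section $B$ is a smooth curve over an algebraically closed field, and $K:=K(B)$. A \emph{multisection} is a curve dominating $B$.

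\begin{thm}\label{t-section}
Let $\pi\colon V\to B$ be a contraction from a threefold. Suppose that $-(K_V+\Delta)$ is nef and big over $B$ for some klt pair $(V,\Delta)$. If $p\geq5$, then $\pi$ has a section. If $p\in\{2,3\}$, then $\pi$ has a purely inseparable multisection of degree at most $p$.
\end{thm}

\begin{proof}
The generic fibre is of del Pezzo type over the $C_1$-field $K$, and $[K^{1/p}:K]=p$. Take the closure of the point given by Theorem \ref{t-points}.
\end{proof}

To extend our examples over all of $B$, we use the following result \cite[Theorem 1.6]{HW22}, valid in every characteristic. Let $(W,\Theta)$ be a three-dimensional $\Q$-factorial dlt pair, projective over a smooth curve. Let $b$ be a closed point of the curve, with local ring $R$, such that $\Supp W_b\subset\lfloor\Theta\rfloor$. Then one can run a $(K_W+\Theta)$-MMP over $\Spec R$, and it ends with a minimal model or a Mori fibre space.

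\begin{lem}\label{l-model}
Every klt del Pezzo surface $Z$ with $k_Z=K$ and $\rho(Z)=1$ is the generic fibre of a $K_V$-Mori fibre space $V\to B$, where $V$ is $\Q$-factorial and klt.
\end{lem}

\begin{proof}
Call a normal projective model $V$ of $Z$ over an open subset of $B$ \emph{good} if $V$ is klt, $-K_V$ is relatively ample, and all fibres are irreducible.

A good model is $\Q$-factorial of relative Picard number one. Indeed, $Z$ is $\Q$-factorial with $\rho(Z)=1$, and its numerically trivial divisors are torsion by Corollary \ref{c-surface}. So each Weil divisor on $V$ is $\Q$-linearly equivalent to a rational combination of $K_V$ and fibres. It thus suffices to find a good model over $B$.

Spreading out $Z$ and a log resolution gives a good model over some nonempty open set $U$. Any two models agree over a nonempty open set. So it is enough to construct a good model near each of the finitely many points $b\in B\setminus U$, and then to shrink and glue. The glued model is projective because $-K_V$ is relatively ample. Fix $b$ and put $R:=\MO_{B,b}$.

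By \cite[Lemma 2.8]{BT22}, there is a klt pair $(Z,\Delta_Z)$ with $K_Z+\Delta_Z$ ample. By resolution of singularities \cite{CP}, there is a smooth threefold $W$, projective over $B$, with a birational morphism $\nu\colon W_K\to Z$, such that
\[
\Theta:=\overline{\nu_*^{-1}\Delta_Z+\Exc(\nu)}+(W_b)_{\red}
\]
has simple normal crossing support. On the generic fibre,
\[
(K_W+\Theta)|_{W_K}=\nu^*(K_Z+\Delta_Z)+E,\qquad E\geq0,\quad\Supp E=\Exc(\nu).
\]
This divisor is big, so a $(K_W+\Theta)$-MMP over $R$ ends with a minimal model $W'$. On the generic fibre, the program contracts only components of $E$. By the negativity lemma it contracts all of them. Hence $W'_K=Z$.

The pair $(W',(W'_b)_{\red})$ is $\Q$-factorial and dlt. It spreads out to such a pair near $b$, since $W'$ agrees with a good model away from $b$. Run an MMP for this pair over $R$. As $\rho(Z)=1$ and $-K_Z$ is ample, the generic fibre never changes, and the program ends with a Mori fibre space $W''\to\Spec R$.

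Each component of $W''_b$ is $\Q$-Cartier and trivial on the generic fibre. Since $\rho(W''/R)=1$, it is numerically trivial over $R$. By Lemma \ref{l-zariski}, $W''_b$ is irreducible. It follows that $-K_{W''}$ is ample over $R$. As $W''$ is klt, it spreads out to a good model near $b$.
\end{proof}

\begin{thm}\label{t-no-section}
For $p\in\{2,3\}$, there is a $K_V$-Mori fibre space $V\to B$, with $V$ a $\Q$-factorial klt threefold, all of whose multisections have degree divisible by $p$.
\end{thm}

\begin{proof}
Apply Lemma \ref{l-model} to the surface of Corollary \ref{c-pointless}.
\end{proof}

\begin{rem}\label{r-sharp}
The construction also recovers Tanaka's result \cite{Tan20} that the factor $p$ in Theorem \ref{i-main}(2) is necessary. After a finite separable extension of $K$, the curve $C$ of Example \ref{e-curve} has distinct rational points $P$ and $Q$. Replace $B$ by its normalisation in this extension.

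As $g(C)=1$, we have $P-Q\not\sim0$. The pull-back of $P-Q$ to the surface $X$ of Proposition \ref{p-construct} descends to a Cartier divisor $L_Z$ on $Z$ \cite[Theorem 4.4]{Tan18a}. By Corollary \ref{c-surface}, $L_Z$ has order exactly $p$. Take $\pi\colon V\to B$ as in Lemma \ref{l-model}. After shrinking $B$, the divisor $L_Z$ extends to a Cartier divisor $L$ on $V$ with $pL\sim0$. Then $L\equiv_\pi0$ and $L\not\sim_\pi0$.
\end{rem}

\begin{thebibliography}{Tan18b}

\bibitem[ABL22]{ABL22} E. Arvidsson, F. Bernasconi, J. Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022).

\bibitem[Ber21]{Ber21} F. Bernasconi, \emph{On the base point free theorem for klt threefolds in large characteristic}, arXiv:1907.10396.

\bibitem[BM24]{BM24} F. Bernasconi, G. Martin, \emph{Bounding geometrically integral del Pezzo surfaces}, Forum Math. Sigma \textbf{12} (2024).

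\bibitem[BT22]{BT22} F. Bernasconi, H. Tanaka, \emph{On del Pezzo fibrations in positive characteristic}, J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:1903.10116.

\bibitem[BT24]{BT24} F. Bernasconi, H. Tanaka, \emph{Geometry and arithmetic of geometrically integral regular del Pezzo surfaces}, arXiv:2408.11378.

\bibitem[BD26]{BD26} S. Bhutani, S. Das, \emph{Boundedness of geometrically integral $\varepsilon$-klt del Pezzo surfaces}, arXiv:2609.24968.

\bibitem[CE96]{CE96} G. Casnati, T. Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[CWZ26]{CWZ26} J. Chen, C. Wang, L. Zhang, \emph{Effective nonvanishing of $K$-trivial regular surfaces over imperfect fields}, arXiv:2610.09542.

\bibitem[CP]{CP} V. Cossart, O. Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra \textbf{320} (2008) and \textbf{321} (2009).

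\bibitem[Eke88]{Eke88} T. Ekedahl, \emph{Canonical models of surfaces of general type in positive characteristic}, Publ. Math. IH\'ES \textbf{67} (1988).

\bibitem[ELW15]{ELW15} H. Esnault, M. Levine, O. Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. \textbf{24} (2015).

\bibitem[FS20]{FS20} A. Fanelli, S. Schr\"oer, \emph{Del Pezzo surfaces and Mori fiber spaces in positive characteristic}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem[HW22]{HW22} C. Hacon, J. Witaszek, \emph{On the relative minimal model program for threefolds in low characteristics}, Peking Math. J. \textbf{5} (2022); numbering as in arXiv:1909.12872.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Lan52]{Lan52} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. \textbf{55} (1952).

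\bibitem[Lip78]{Lip78} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978).

\bibitem[Mad16]{Mad16} Z. Maddock, \emph{Regular del Pezzo surfaces with irregularity}, J. Algebraic Geom. \textbf{25} (2016).

\bibitem[Rei94]{Rei94} M. Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994).

\bibitem[Tan18a]{Tan18a} H. Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[Tan18b]{Tan18b} H. Tanaka, \emph{Behavior of canonical divisors under purely inseparable base changes}, J. Reine Angew. Math. \textbf{744} (2018).

\bibitem[Tan20]{Tan20} H. Tanaka, \emph{Pathologies on Mori fibre spaces in positive characteristic}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{20} (2020); arXiv:1609.00574.

\bibitem[Tan21]{Tan21} H. Tanaka, \emph{Invariants of algebraic varieties over imperfect fields}, Tohoku Math. J. \textbf{73} (2021).

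\end{thebibliography}

\end{document}
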